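# Diverging lifetime of synchronized atomic coherences in a dissipative cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattice bosons whose coupling to a lossy cavity is switched on suddenly. Their coherences at even distances are known to collapse and revive indefinitely without tunneling, and transiently in simulations of small systems with tunneling. We prove that at large collective coupling $\Lambda$ the tunneling-free dynamics emerges for any tunneling amplitude and in any dimension. The result holds for a condensate, and for every symmetric initial state with normal fluctuations and positive nearest-neighbor coherence. A superradiant burst drives the density imbalance to a universal value, where the scattered light freezes it. The revivals then persist for a time proportional to $\Lambda^{3/2}$. At fixed single-atom coupling this lifetime diverges with the atom number as $N^{3/4}$, while the coherences at odd distances vanish. We derive the Hamiltonian that eventually damps the revivals and show that the exponent is optimal.

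---

Dissipation can protect the dynamics of a many-body system as well as its steady states. A strong symmetry, whose generator commutes with the Hamiltonian and the jump operators [1,2], allows coherences to oscillate without decay [3]. Halati, Sheikhan, Morigi, and Kollath applied this idea to lattice bosons in a lossy cavity [4], a system realized in experiments [5,6]. They solved the model without tunneling, where correlations at even distances collapse and revive [7] and those at odd distances decay. In simulations of seven atoms they found that the oscillations survive finite tunneling, and that the protecting symmetry can self-organize when all parameters are comparable. They did not determine how long this protection lasts, or whether it survives in a large system.

To our knowledge these questions have remained open. Recent rate equations reach large sizes, but they treat tunneling perturbatively and discard the coherences in question [8]. Large exact decoherence-free subspaces have been constructed for other couplings, in models without a competing atomic Hamiltonian [9]. The early growth of order and correlations after a quench has been analyzed [10,11], and semiclassical simulations show long-lived metastable states [12,13]. Rigorous mean-field theorems apply at fixed time and fixed collective coupling [14], where a symmetric state stays at its unstable fixed point. Prethermalization theorems assume an externally imposed large field and bounded local terms [15]. Here the field must first grow from quantum noise, and it is sustained by the quantity that it protects.

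In this work, we prove that the self-organized symmetry becomes exact at large collective coupling, without assuming weak tunneling. We obtain the emerging imbalance, the lifetime of the oscillations, and their damping to every order in the rescaled time. The proof treats the full master equation, with no truncation of the atomic or photonic occupations.

We consider the model of Ref. [4], with $\hbar=1$,

$$
\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\frac{\Gamma}{2}\left(2a\rho a^\dagger-a^\dagger a\rho-\rho a^\dagger a\right),\tag{1}
$$

$$
H=\delta a^\dagger a-\Omega(a+a^\dagger)\Delta+H_{\rm a},\qquad H_{\rm a}=H_{\rm int}+H_{\rm kin}.\tag{2}
$$

The $N$ atoms occupy $L$ sites of a chain or hypercubic lattice with even side lengths and open or periodic boundaries. The imbalance is $\Delta=\sum_j(-1)^jn_j$ and the interaction is $H_{\rm int}=\frac U2\sum_jn_j(n_j-1)$. We write $H_{\rm kin}=-J(T+T^\dagger)$, where $T=\sum_{\langle ij\rangle,\,i\ {\rm even}}b_i^\dagger b_j$ moves an atom from an odd to an even site.

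We fix arbitrary $J,U,\delta,\Gamma>0$ and take $N\to\infty$ with $N/L\to\bar n>0$. The collective coupling $\Lambda=\Omega\sqrt N$ satisfies

$$
N^\beta\lesssim\Lambda\lesssim N^{1/2}\quad\text{for some }\beta>0,\tag{3}
$$

where $\lesssim$ denotes an inequality up to a constant independent of $N$. This range includes every fixed $\Omega>0$.

Initially the cavity is empty and the atoms are in a state $\psi$, with expectation values $\langle\cdot\rangle_0$. We require two properties:

1. The state is invariant under a lattice symmetry that exchanges the sublattices, and $z=\langle T\rangle_0/N$ is bounded below by a positive constant.
2. Its fluctuations are normal. The moments of the site occupations are bounded, and spatial averages of local observables have variance $O(1/N)$ [Eq. (A.1)].

We verify both for the noninteracting condensate, one of the two initial states of Ref. [4]. For the other one, the interacting ground state, they amount to extensive kinetic energy and the usual summable decay of correlations. In that case we assume them and do not prove them.

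*Results at finite tunneling:* One universal number enters the results. Let $\Theta$ be the solution of a fourth-order pendulum equation,

$$
\Theta''''=\sin\Theta,\qquad \Theta(s)\sim e^s\ \ (s\to-\infty),\qquad D=\lim_{s\to\infty}\Theta'''(s).\tag{4}
$$

We show that this limit exists and that $0<D<\infty$. With $\omega^2=\delta^2+\Gamma^2/4$ we define

$$
\kappa=2(\Lambda^2\delta Jz)^{1/4},\qquad \Delta_*=\frac{4DJz}{\kappa}\,N,\qquad t_*=\frac{D\kappa^3}{J^2\omega^2}.\tag{5}
$$

We set $\tau=t/t_*$ and fix any $\tau_0>0$ and $t_{\min}>0$. Below, $o(1)$ denotes an error that vanishes as $N\to\infty$, uniformly on the stated time interval. All proofs are given in the Supplemental Material.

We monitor the coherences $C_d=N^{-1}\sum_jb_j^\dagger b_{j+d}$ at a fixed displacement $d\neq0$. For a translation-invariant state, $\langle b_j^\dagger b_{j+d}\rangle=(N/L)\langle C_d\rangle$ on every site. We denote the tunneling-free evolution by $\tilde B(t)=e^{iH_{\rm int}t}Be^{-iH_{\rm int}t}$. Let $K=[T^\dagger,T]$, let $\bar K$ be the average of $\tilde K(t)$ over its period $2\pi/U$, and write ${\rm ad}_{\bar K}=[\bar K,\cdot\,]$.

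Our main result is that for even $d$, every integer $r\ge1$, and $0\le t\le\tau_0t_*$,

$$
\langle C_d\rangle_t=\sum_{l=0}^{r-1}\frac{(-\tau^2)^l}{(2l)!}\Big\langle{\rm ad}_{\bar K}^{\,2l}\,\tilde C_d(t)\Big\rangle_0+O(\tau^{2r})+o(1).\tag{6}
$$

The case $r=1$ shows that the even coherences follow the exact $J=0$ evolution for all $t\ll t_*$. At fixed $\Omega$ the number of undamped revivals therefore diverges as $N^{3/4}$. The higher terms are those of an equal mixture of evolutions under $H_{\rm int}\pm\bar K/t_*$. Thus the eventual damping is caused by coherent second-order tunneling within each sublattice.

For odd $d$ and $t_{\min}\le t\le\tau_0t_*$ we obtain instead

$$
\langle C_d\rangle_t=o(1),\tag{7}
$$

provided that the initial variance of $H_{\rm a}$ is $o(\Lambda^3)$. This condition is automatic at fixed $\Omega$. For an eigenstate of $H_{\rm a}$ it holds in the whole range (3).

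The timescale $t_*$ cannot be improved. For the condensate on a ring, the leading term of Eq. (6) is the familiar signal $\exp[2\bar n(\cos Ut-1)]$. At the revival times $t\in(2\pi/U)\mathbb N$ we find, for every even $d$,

$$
{\rm Re}\,\langle C_d\rangle_t=1-c_d\,\tau^2+O(\tau^4)+o(1),\qquad c_d\ge2\bar ne^{-6\bar n}.\tag{8}
$$

The revivals have thus lost a finite part of their height after a small fixed fraction of $t_*$.

*Imbalance and cavity field:* Let $\alpha$ be the cavity amplitude, sampled from its Husimi distribution jointly with $\Delta$. For $t_{\min}\le t\le\tau_0t_*$ we prove that, in probability,

$$
\Delta=\pm\Delta_*[1+o(1)],\qquad \alpha=\pm\frac{\Omega\Delta_*}{\delta-i\Gamma/2}\left[1-e^{-(i\delta+\Gamma/2)t}+o(1)\right].\tag{9}
$$

The two signs in Eq. (9) agree, and each choice has probability $1/2$. The field rings at frequency $\delta$ and relaxes at rate $\Gamma/2$, as observed at small $J$ in Ref. [4]. Although the order grows from noise, its magnitude is deterministic. At fixed $\Omega$ the imbalance scales as $N^{3/4}$ and the typical intensity $|\alpha|^2$ as $N^{3/2}$. The ordered fraction $\Delta_*/N\propto\Lambda^{-1/2}$ decreases as the coupling grows.

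*Emergence of the symmetry:* The evolution has two stages. At first, the cavity field winds the relative phase $\theta$ of the two sublattices. This phase drives a current proportional to $\sin\theta$, the current builds up the imbalance, and the imbalance accelerates the field. Together these steps give Eq. (4) with $s=\kappa t$. Quantum noise selects only the sign and the delay, as in superfluorescence and the free-electron laser [16,17]. Once the phase winds rapidly, the current averages out and the imbalance stops at $\pm\Delta_*$. The burst takes a time of order $\kappa^{-1}\ln N\to0$, so it leaves the even coherences intact.

Afterwards the field keeps growing, to a staggered potential of order $\kappa^3/\omega^2$, and photon loss prevents it from swinging back to zero. Tunneling is then far from resonance. We eliminate it by a Schrieffer–Wolff expansion [18] in which the energy denominator is the cavity quadrature itself. The same expansion shows that the system stays in the region where this denominator is large.

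*Conclusions:* We have shown that a lossy cavity can generate its own protecting symmetry at any tunneling amplitude, and that the protected oscillations last for a time of order $t_*\propto\Lambda^{3/2}$. The results are asymptotic and concern the single-band model (2). They give no numerical error bound for a few atoms, and they do not cover $N\to\infty$ at fixed $\Lambda$. Equation (9) can be tested on the light leaving the cavity, and Eqs. (6)–(8) in time-of-flight images, since the $C_d$ are the Fourier components of the momentum distribution.

## Supplemental Material

### A. Densities and initial states

An atomic operator $B$ has *charge* $q$ if $[\Delta,B]=qB$. For example, $T$ has charge $2$.

A *density of degree $\ell$* is an operator $B=N^{-1}\sum_jB_j$ with the following properties. Each $B_j$ conserves the atom number, acts on the sites within a fixed distance of $j$, and moves a bounded number of atoms. Its Fock matrix elements are $\lesssim(1+n)^\ell$, where $n$ counts the atoms on those sites. All estimates below are uniform over densities that share these constants.

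Every density is a finite sum of densities of definite charge. Examples are $T/N$, $C_d$, and $M_\ell=N^{-1}\sum_j(1+n_j)^\ell$. The second requirement on $\psi$ means that, for every $\ell$ and every density,

$$
\langle M_\ell\rangle_0\lesssim1,\qquad\|(B-\langle B\rangle_0)\psi\|\lesssim N^{-1/2}.\tag{A.1}
$$

By locality, a commutator with $T$, $T^\dagger$, $K$, or $H_{\rm int}$ maps a density of degree $\ell$ to one of degree $\ell+1$. The commutators of $M_\ell$ with $T$, $T^\dagger$, and $K$ have degree $\ell$, because one hop changes $(1+n)^\ell$ by $O((1+n)^{\ell-1})$. The map $B\mapsto\tilde B(t)$ changes only the phases of matrix elements.

At a given Fock configuration, the absolute row and column sums of a density of degree $\ell$ are $\lesssim M_\ell$. Moving a bounded number of atoms changes each $M_\ell$ by a bounded factor, so these bounds multiply in products. By the Schur test, a bound on the row and column sums also bounds the modulus of the quadratic form, and its supremum bounds the norm.

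In particular, $B^\dagger B\lesssim M_\ell^2\lesssim M_{2\ell}$ and $\partial_t\langle M_\ell\rangle=\langle i[H_{\rm kin},M_\ell]\rangle\lesssim\langle M_\ell\rangle$. Hence, for any initial state and any $\Omega$,

$$
\langle B^\dagger B\rangle_t\lesssim\langle M_{2\ell}\rangle_t\lesssim\langle M_{2\ell}\rangle_{t=0}\qquad(t\le1).\tag{A.2}
$$

For longer times we use a soft cutoff on the occupations. We fix an integer $k>\max(2/\beta,4r)$ and set

$$
M=M_k\ge1,\qquad\nu=N^{1/k}=o(\kappa),\qquad\varphi=(1+\sigma M)^{-1},\qquad0<\sigma\le1.
$$

Hölder's inequality and $1+n_j\le(NM)^{1/k}$ give $M_\ell\lesssim\nu^{(\ell-k)_+}M^{\ell/k}$. A product of densities of degrees $\ell_i$ and of $n_\varphi$ factors $\varphi$, in any order, therefore has row and column sums

$$
\lesssim\nu^{\sum_i(\ell_i-k)_+}\;M^{\sum_i\ell_i/k}\;\varphi^{\,n_\varphi},\tag{A.3}
$$

with a constant independent of $\sigma$. Commutators preserve this form, since $[O,\varphi]=-\sigma\varphi[O,M]\varphi$.

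We now check the requirements for the condensate $\psi\propto(\sum_jo_jb_j^\dagger)^N|0\rangle$ in the lowest orbital, for which $o_j>0$ and $o_j^2\lesssim1/N$. It is symmetric, and $z$ tends to the lattice dimension.

Take a bounded set of sites with total weight $w=\sum o_j^2$. Between configurations $\{n_j\}$ and $\{n_j'\}$ with $n$ atoms on this set, the reduced density matrix is

$$
\frac{N!}{(N-n)!}(1-w)^{N-n}\prod_j\frac{o_j^{\,n_j+n_j'}}{\sqrt{n_j!\,n_j'!}}.
$$

For the product of coherent states with amplitudes $\sqrt No_j$, the prefactor is $N^ne^{-Nw}$. The two prefactors differ by $\lesssim N^n(1+n^2)/N$, and the factorials make the sums over configurations converge. The moments are therefore bounded, and terms $B_i,B_j$ with disjoint supports have covariance $O(1/N)$. This proves Eq. (A.1).

### B. The superradiant burst

Let $\lambda=-i\delta-\Gamma/2$, $x=a+a^\dagger$, and $p=\lambda a+\lambda^*a^\dagger$. The cavity response function $G(t)=e^{-\Gamma t/2}\sin(\delta t)/\delta$ obeys $|G|\le t$ and $|G'|\le1$ for $t\geq0$. The Heisenberg–Langevin equations [19] give, for any atomic operator $B$,

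$$
\dot B=i[H_{\rm a},B]-i\Omega x[\Delta,B],\qquad x(t)=x_{\rm f}(t)+2\Omega\delta\int_0^tG(t-t')\Delta(t')\,dt'.\tag{B.1}
$$

The formula for $p(t)$ has $p_{\rm f}$ and $G'$ in place of $x_{\rm f}$ and $G$. Here $x_{\rm f}$ and $p_{\rm f}$ describe the uncoupled cavity, including its input noise. All operators act on the vector $\Psi$ formed by $\psi$ and the cavity and input vacua.

We introduce $s=\kappa t$ and

$$
y_1=\frac{2\Omega x}{\kappa},\qquad y_2=\frac{2\Omega p}{\kappa^2},\qquad y_3=\frac{4\Omega^2\delta\,\Delta}{\kappa^3}=\frac{D\Delta}{\Delta_*},\qquad Z=\frac{T}{Nz}.
$$

Equation (B.1) becomes

$$
\partial_sZ=-iy_1Z+\frac i\kappa[H_{\rm a},Z],\qquad\partial_sy_3=\frac i2(Z-Z^\dagger),\qquad y_1=\frac{2\Omega x_{\rm f}}\kappa+\int_0^s\kappa G\!\left(\frac{s-s'}\kappa\right)y_3\,ds'.\tag{B.2}
$$

Set $\varepsilon=\Omega/\kappa$ and $s_0=\ln(1/\varepsilon)$. Then $\varepsilon\to0$, $s_0\lesssim\ln N$, and $N^{-1/2}\lesssim\varepsilon/\kappa$. The initial values are $y_1(0)=\varepsilon\xi_1$ and $y_3(0)=\varepsilon\xi_3$, with

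$$
\xi_1=2x(0),\qquad\xi_3=\sqrt{\delta/(JzN)}\,\Delta(0).
$$

These two operators commute. In $\Psi$ they are independent and have bounded second moments, and $\xi_1$ is Gaussian with variance $4$.

*Comparison with the pendulum.* Let $\theta(s)$ solve $\theta''''=\sin\theta$ with initial data $(\theta,\theta',\theta'',\theta''')=(0,\varepsilon\xi_1,0,\varepsilon\xi_3)$. It is a function of the operators $\xi_1,\xi_3$. We measure errors in the seminorm

$$
\|O\|_*=\sup\big\{\|Of(\xi_1,\xi_3)\Psi\|:\ \sup|f|+{\rm Lip}f\le1\big\}.
$$

The sine has Lipschitz constant one. For $l\le3$, Gronwall's inequality thus gives $|\theta^{(l)}|\le\varepsilon e^s(|\xi_1|+|\xi_3|)$ and ${\rm Lip}\,\theta^{(l)}\lesssim\varepsilon e^s$. Consequently,

$$
\|\theta^{(l)}\|_*\lesssim\varepsilon e^s,\qquad\|Oe^{\pm i\theta}\|_*\le(1+C\varepsilon e^s)\|O\|_*.\tag{B.3}
$$

We work on $0\le s\le s_0+S$ with $S$ fixed, so that $t\lesssim\kappa^{-1}\ln N$.

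For a density $B$, let $\beta_B(t)=\langle e^{iH_{\rm a}t}Be^{-iH_{\rm a}t}\rangle_0$, which is bounded by Eq. (A.2). If $B$ has charge $q$ and $B'=i[H_{\rm a},B]$, then

$$
\partial_t(B-\beta_B)=-iq\Omega x\,(B-\beta_B)-iq\Omega\beta_B\,x+(B'-\beta_{B'}).
$$

The first term does not change the norm of $(B-\beta_B)f\Psi$, because $x(t)$ is self-adjoint. At $t=0$, moving $B$ through $f$ shifts $\xi_3$ by $O(N^{-1/2})$, so Eq. (A.1) gives $\|B-\beta_B\|_*\lesssim N^{-1/2}$.

We apply the same identity to the charge components of $B'$, repeat this $n$ times, and bound the last term by Eq. (A.2). The remainder is $O(t^n)$, which is $\lesssim N^{-1/2}$ for a large fixed $n$ by Eq. (3). Every density therefore satisfies

$$
\|B(t)-\beta_B(t)\|_*\lesssim N^{-1/2}+\int_0^s\|y_1\|_*\,ds'.\tag{B.4}
$$

The function $\zeta=\beta_Z$ is real by the sublattice symmetry, and it obeys $|\dot\zeta|\lesssim1$ and $|\zeta-1|\lesssim t$. Equation (B.2) yields the exact identities

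$$
\begin{aligned}
\partial_s(Z-\zeta e^{-i\theta})={}&-iy_1(Z-\zeta e^{-i\theta})-i\zeta(y_1-\theta')e^{-i\theta}\\
&+\kappa^{-1}\big(i[H_{\rm a},Z]-\dot\zeta\big)+\kappa^{-1}\dot\zeta\,(1-e^{-i\theta}),\\
\partial_s(y_3-\theta''')={}&\tfrac i2(Z-\zeta e^{-i\theta})-\tfrac i2(Z^\dagger-\zeta e^{i\theta})+(\zeta-1)\sin\theta ,
\end{aligned}
$$

and an analogous one for $Z^\dagger$.

Let $e_0$ be the larger of $\|Z-\zeta e^{-i\theta}\|_*$ and $\|Z^\dagger-\zeta e^{i\theta}\|_*$, and let $e_l=\|y_l-\theta^{(l)}\|_*$ for $l=1,2,3$. We use Eqs. (B.3) and (B.4), together with the bounds for the uncoupled cavity

$$
\|x_{\rm f}(t)-x(0)\|_*\lesssim\sqrt t,\quad\|p_{\rm f}\|_*\lesssim1,\quad|G(t)-t|\lesssim t^2,\quad|G'(t)-1|\lesssim t.
$$

Since the term $-iy_1(Z-\zeta e^{-i\theta})$ again preserves the norm, we obtain

$$
e_0\le R+\!\int_0^s\!(1+\gamma)e_1,\quad e_3\le R+\!\int_0^s\!e_0,\quad e_2\le R+\!\int_0^s\!e_3,\quad e_1\le R+\!\int_0^s\!(s-s')e_3\,ds',
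$$

where $R=C\kappa^{-1/2}\varepsilon e^s$ and $\gamma=C(\varepsilon e^s+\kappa^{-1}\ln N)$.

The sum $\Sigma=e_0+e_1+e_3+\int_0^se_3$ obeys $\Sigma\le3R+\int_0^s(1+\gamma)\Sigma$. The integral of $\gamma$ is bounded for fixed $S$, so

$$
\Sigma\le3(1+s)R(s)\,e^{\int_0^s\gamma}\le C_S\,\kappa^{-1/2}\ln N\longrightarrow0.\tag{B.5}
$$

All four errors thus vanish up to $s_0+S$.

*The classical orbit.* Let $\xi=(\xi_1+\xi_3)/4$. Variation of constants around $\theta''''=\theta$ gives

$$
\theta^{(l)}=\varepsilon\xi e^s+O(\varepsilon+\varepsilon^3e^{3s}),
$$

uniformly for bounded $\xi_1,\xi_3$. Any limit of $\theta(s_0+s)$ is therefore a solution equal to $\xi e^s+O(e^{3s})$ as $s\to-\infty$. The unstable manifold of the origin is one-dimensional, so this solution is unique. It equals ${\rm sgn}(\xi)\,\Theta(s+\ln|\xi|)$. The convergence includes derivatives and is uniform on compact sets that avoid $\xi=0$.

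The orbit $\Theta$ has the first integral

$$
\Theta'\Theta'''=\tfrac12\Theta''^2+1-\cos\Theta.
$$

Thus $\Theta'''\ge0$ as long as $\Theta'>0$. It follows that $\Theta'$ and $\Theta''$ stay positive and increase, and that $\Theta'\to\infty$. The positive function $I=\Theta''^2/(2\Theta')$ satisfies

$$
0\le I'=\frac{\Theta''(1-\cos\Theta)}{\Theta'^2}\le-2\left(\frac1{\Theta'}\right)'.
$$

Hence $I$ increases to a finite limit $D>0$. The first integral then gives $\Theta'''\to D$, so that $\Theta''\sim Ds$ and $\Theta'\sim Ds^2/2$.

*The state after the burst.* Since $\xi$ has a bounded probability density, $\Psi$ is approximated to any accuracy, uniformly in $N$, by $f_+\Psi+f_-\Psi$. Here $f_\pm$ are Lipschitz functions with compact support in $\{\pm\xi>0\}$. By Eq. (B.5), at time $s_0+S$ the three ratios

$$
\frac{y_1}{DS^2/2},\qquad\frac{y_2}{DS},\qquad\frac{y_3}{D}\tag{B.6}
$$

tend to $\pm1$ in mean square on $f_\pm\Psi$, when $N\to\infty$ and then $S\to\infty$.

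Passing to the Husimi distribution adds only $O(\varepsilon^2)$ to these mean squares. Moreover, the square root of a probability is a seminorm in the initial vector. Chebyshev's inequality and the triangle inequality therefore show that, for $\Psi$, the joint distribution of the ratios concentrates at $\pm(1,1,1)$.

By a diagonal argument this remains true for some sequence $S=S_N\to\infty$ with $S_N\le\ln N$. We define $t_0=s_0/\kappa$ and $t_1=t_0+S_N/\kappa$, both of which tend to zero.

### C. Phase-space equation and the protected region

For a function $F(\alpha,t)$ with values in the atomic operators, define

$$
\langle F\rangle_t=\int\frac{d^2\alpha}{\pi}\,{\rm Tr}\big[F\,\langle\alpha|\rho(t)|\alpha\rangle\big]={\rm Tr}\big[\rho(t)\,{\rm Op}F\big].
$$

This antinormal quantization preserves positivity, and $\|{\rm Op}F\|\le\sup_\alpha\|F\|$. Left multiplication of ${\rm Op}F$ by $a$ and $a^\dagger$ acts on $F$ as $\alpha$ and $\alpha^*-\partial_\alpha$. Right multiplication acts as $\alpha-\partial_{\alpha^*}$ and $\alpha^*$.

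From now on $x=\alpha+\alpha^*$ and $p=\lambda\alpha+\lambda^*\alpha^*$ are real coordinates, and $\mathcal D=\partial_x-\frac\Gamma2\partial_p$. For smooth $F$ with compact support in $\alpha$, Eq. (1) gives exactly $\partial_t\langle F\rangle=\langle\mathcal GF\rangle$, where

$$
\begin{aligned}
\mathcal GF&=-i\Omega x[\Delta,F]+\mathcal G'F,\qquad\mathcal G'F=i[H_{\rm kin},F]+\mathcal G_1F+\mathcal G_2F,\\
\mathcal G_1F&=\big[\partial_t+p\,\partial_x-(\Gamma p+\omega^2x)\partial_p\big]F+\Omega\delta\{\Delta,\partial_pF\}+i[H_{\rm int},F],\\
\mathcal G_2F&=\Gamma(\mathcal D^2+\delta^2\partial_p^2)F+i\Omega[\Delta,\mathcal DF].
\end{aligned}\tag{C.1}
$$

Both $\mathcal G_1$ and $\mathcal G_2$ preserve the charge.

For $t\ge t_1$ we use the variables

$$
u=t-t_0,\quad m=\frac u{1+u},\quad x_*=\frac{2\Omega\delta\Delta_*}{\omega^2},\quad X=\frac x{x_*m^2},\quad P=\frac p{x_*m},\quad Y=\frac\Delta{\Delta_*}.
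$$

Note that $2\Omega x_*=D\kappa^3/\omega^2=J^2t_*$.

The step response of the cavity is $h(u)=\omega^2\int_0^uG$. The energy $\omega^2(1-h)^2+h'^2$ is strictly below its initial value $\omega^2$ for $u>0$, because $\Gamma>0$. Hence $h>0$. Also $h\sim\omega^2u^2/2$ at small $u$, and $h\to1$ exponentially at large $u$. Thus $h/m^2$ lies between two positive constants.

We define $v_1$ and $v_2$ by

$$
\begin{aligned}
x/x_*&=Yh+e^{\Gamma u/2}\big[m^2v_1(1-h)+mv_2G\big],\\
p/x_*&=Yh'+e^{\Gamma u/2}\big[-m^2v_1h'+mv_2G'\big].
\end{aligned}\tag{C.2}
$$

On functions of $(x,p,\Delta,t)$, the operator $\mathcal G_1$ is the derivative along the flow $\ddot x+\Gamma\dot x+\omega^2x=2\Omega\delta\Delta$. The quantities $e^{\Gamma u/2}m^2v_1$ and $e^{\Gamma u/2}mv_2$ are the values of $x/x_*$ and $p/x_*$ propagated back to $u=0$. They are constant along the flow, so $|v_1|$ and $|v_2|$ decrease. Explicitly,

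$$
\begin{aligned}
v_1&=e^{-\Gamma u/2}\big[X(1-h(-u))+PG(-u)/m+Yh(-u)/m^2\big],\\
v_2&=e^{-\Gamma u/2}\big[(Y-m^2X)h'(-u)/m+PG'(-u)\big].
\end{aligned}
$$

The coefficients of $X,P,Y$ are bounded on $u>0$, together with all their derivatives.

Take a smooth even function $g\ge0$ that is supported in $[-1,1]$, equals one near zero, and is nonincreasing on $[0,1]$. For small $\eta>0$ we set

$$
\chi_\pm=g(v_1/\eta)\,g(v_2/\eta)\,g\big((Y\mp1)/\eta\big),\qquad\chi=\chi_++\chi_-\le1.
$$

Such moving cutoffs are in the spirit of the propagation observables of Ref. [20]. They have three properties:

$$
\mathcal G_1\chi_\pm\ge0,\qquad x/x_*=\pm h+O(\eta m^2)\ \text{ on }{\rm supp}\,\chi_\pm,\qquad\langle\chi_\pm\rangle_{t_1}\to\tfrac12.\tag{C.3}
$$

The first follows from the decrease of $|v_1|$ and $|v_2|$, and the second from Eq. (C.2). For the third, Eq. (B.6) says that $(X,P,Y)$ concentrates at $\pm(\omega^2/2,\omega^2,1)$ at time $t_1$. At these points $v_1,v_2\to0$ as $u\to0$. The two weights are equal, because sublattice exchange combined with $a\to-a$ is a symmetry of Eq. (1) and of the initial state.

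### D. Elimination of the tunneling

Let $F_0$ be either $\chi\varphi$ or $\chi_\pm\varphi\tilde B(t_2-t)\varphi$, where $B$ is a density of charge zero and degree at most $k/2$, and $t_2$ is arbitrary. We prove that, for fixed $\sigma$ and $\eta$ and uniformly for $t_1\le t\le\tau_0t_*$,

$$
\langle F_0\rangle_t=\langle F_0\rangle_{t_1}+\int_{t_1}^t\Big\langle\mathcal G_1F_0+\frac i{t_*}\frac{x_*}x[K,F_0]\Big\rangle_{t'}dt'+o(1).\tag{D.1}
$$

In this section only, constants may depend on $\sigma$ and $\eta$.

We call $f(X,P,Y,u)$ a *symbol* if it satisfies two conditions. It is supported in a fixed compact set of $(X,P,Y)$ on which $X\ne0$. It is also bounded uniformly in $N$, together with all its derivatives with respect to $\partial_X,\partial_P,\partial_Y$, and $m\partial_u$. By Sec. C, the functions $\chi_\pm$ are symbols.

All expressions below are finite sums of terms $A\,f\,W$. Here $f$ is a symbol, $W$ is a product as in Eq. (A.3), and $A$ is a power of $m$ times a constant that may depend on $N$. We define the *size* of such a term as $|A|\,\nu^{\sum_i(\ell_i-k)_+}$.

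Each application of $\mathcal G'$ raises $\sum_i\ell_i-kn_\varphi$ by at most one. This quantity starts at or below $-k$, and we apply $\mathcal G'$ at most four times. By Eq. (A.3), the norm of each term is therefore bounded by a constant times its size.

We introduce

$$
\varpi=(\kappa m)^{-2}\lesssim S_N^{-2},\qquad\mu=m^{-1}+\nu=o(\kappa).
$$

Up to constants, the operations change the size as follows.

- **A commutator with $T$ or $T^\dagger$ multiplies it by at most $\kappa$.** On a symbol, $[T,f(Y)]=[f(Y-2/\Delta_*)-f(Y)]\,T$. This is $N/\Delta_*\lesssim\kappa$ times a symbol times the density $T/N$. On $W$ the commutator costs at most $\nu$.
- **$\mathcal G_1$ multiplies it by at most $\mu$.** We have $p\,\partial_x=m^{-1}P\partial_X$, $(\Gamma p+\omega^2x)\partial_p=(\Gamma P+\omega^2mX)\partial_P$, and $2\Omega\delta\Delta\,\partial_p=m^{-1}\omega^2Y\partial_P$. For charge $q$ one has $\{\Delta,F\}=(2\Delta-q)F$. The time derivative of $Af$ costs $m^{-1}$. The time derivative of $W$ and its commutator with $H_{\rm int}$ cost at most $\nu$.
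- **$\mathcal G_2$ does not increase it.** Each derivative $\partial_x$ or $\partial_p$ costs at most $1/(x_*m^2)\lesssim\varpi/\kappa$, and $\Omega\lesssim1$.
- **Division by $\Omega x$ multiplies it by $\varpi/\kappa$.**

Write $(F)_q$ for the component of charge $q$, and define

$$
\mathcal IF=\sum_{q\ne0}\frac{(F)_q}{iq\Omega x},\qquad F_{n+1}=\mathcal I\,\mathcal G'F_n\quad(n=0,1,2).
$$

Since $-i\Omega x[\Delta,\mathcal IF]=(F)_0-F$, the sum telescopes:

$$
\mathcal G\sum_{n=0}^3F_n=\mathcal G_1F_0+\mathcal G_2F_0+(\mathcal G'F_1)_0+(\mathcal G'F_2)_0+\mathcal G'F_3.\tag{D.2}
$$

The first correction is

$$
F_1=-\frac J{2\Omega x}\big([T,F_0]-[T^\dagger,F_0]\big).
$$

It has charges $\pm2$ and size $\varpi$. The Jacobi identity gives

$$
(\mathcal G'F_1)_0=\frac{iJ^2}{2\Omega x}\big([T^\dagger,[T,F_0]]-[T,[T^\dagger,F_0]]\big)=\frac i{t_*}\frac{x_*}x[K,F_0].\tag{D.3}
$$

The operator $K$ commutes with $\chi_\pm$. The potentially large terms in which tunneling acts on the cutoff in $\Delta$ have thus canceled.

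The components of $F_2$ with charge $\pm4$ have size $\varpi^2$. Those with charge $\pm2$ arise from $\mathcal G_1+\mathcal G_2$ and have size $\mu\varpi^2/\kappa$. Only the latter contribute to $(\mathcal G'F_2)_0$, which therefore has size $\mu\varpi^2$. Further, $F_3$ has size $\varpi^3$ and $\mathcal G'F_3$ has size $\kappa\varpi^3$. Finally, $\mathcal G_2F_0$ has size $\varpi^2/\kappa^2$, because $F_0$ has charge zero.

The boundary terms $\langle F_1+F_2+F_3\rangle$ are $O(S_N^{-2})$. Using $u\ge S_N/\kappa$ and $t_*\lesssim\kappa^3$, we bound the remaining errors by

$$
\int_{t_1}^{\tau_0t_*}(\mu\varpi^2+\kappa\varpi^3)\,dt\lesssim S_N^{-4}+\frac\nu\kappa\longrightarrow0.
$$

Integrating Eq. (D.2) now proves Eq. (D.1).

### E. Dynamics of the imbalance and of the coherences

In this section constants are independent of $\sigma$ and $\eta$, and $o(1)$ refers to $N\to\infty$ at fixed $\sigma$ and $\eta$.

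*Imbalance.* Let $\mathcal E(t)=1-\langle\chi\varphi\rangle_t$. Equations (A.2) and (C.3) give $\mathcal E(t_1)\le C\sigma+o(1)$.

By Eq. (A.3), the quadratic form of $[K,\varphi]$ is bounded by $C\sigma M\varphi^2\le C(1-\varphi)$. We also have $\chi(1-\varphi)\le1-\chi\varphi$. Equation (D.1) with $F_0=\chi\varphi$ therefore gives

$$
\mathcal E(t)+\int_{t_1}^t\langle(\mathcal G_1\chi)\varphi\rangle\,dt'\le C\sigma+o(1)+C\int_{t_1}^t\frac{\mathcal E(t')}{t_*m^2}\,dt'.
$$

Both terms on the left are nonnegative, and $\int_{t_1}^t dt'/(t_*m^2)\le\tau_0+o(1)$. Gronwall's inequality yields

$$
\mathcal E(t)+\int_{t_1}^t\langle(\mathcal G_1\chi)\varphi\rangle\,dt'\le C\sigma+o(1),\qquad\langle M\varphi\rangle_t\le\frac{\mathcal E(t)}\sigma\le C+o(1).\tag{E.1}
$$

Now $1-\langle\chi\rangle_t\le\mathcal E(t)$, and $\chi$ does not depend on $\sigma$. Hence $\langle\chi\rangle_t\to1$ uniformly, for every small $\eta$. By Eq. (C.2), the variables $(Y,x/x_*,p/x_*)$ concentrate at $\pm(1,h,h')$, with equal weights by symmetry. Since $u=t-o(1)$, this is Eq. (9).

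The cutoffs can be removed from the coherences. Using $\|C_d\|\le1$ and the Cauchy–Schwarz inequality,

$$
|\langle C_d\rangle_t-\langle\chi\varphi C_d\varphi\rangle_t|\le2\sqrt{\mathcal E(t)}\le C\sqrt\sigma+o(1).\tag{E.2}
$$

*Even distances.* For a density $B$ of charge zero, define $\mathcal A_\pm(B,t)=\langle\chi_\pm\varphi B\varphi\rangle_t$. If the degree of $B$ is at most $k$, Eqs. (A.3) and (E.1) give $|\mathcal A_\pm|\le C+o(1)$.

Suppose now that the degree is at most $k/2$. We apply Eq. (D.1) to $F_0(t')=\chi_\pm\varphi\tilde B(t-t')\varphi$ and estimate its terms in turn.

1. We have $\mathcal G_1F_0=(\mathcal G_1\chi_\pm)\varphi\tilde B\varphi$. The form of $\varphi\tilde B\varphi$ is $\lesssim M^{1/2}\varphi^2\le\sigma^{-1/2}\varphi$. By Eq. (E.1), this term integrates to $O(\sqrt\sigma)+o(1)$.

2. The terms in which $K$ acts on a factor $\varphi$ have forms $\lesssim\sigma M^{3/2}\varphi^3\le\sigma^{-1/2}(1-\varphi)$. They also contribute $O(\sqrt\sigma)+o(1)$.

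3. In the term containing $[K,\tilde B]$ we replace $x_*/x$ by $\pm1$. By Eq. (C.3) the difference is $\lesssim(\eta+e^{-\Gamma u/2})/m^2$, so the error is $O(\eta)+o(1)$.

4. At time $t_1$, the form of $\varphi\tilde B\varphi-\tilde B$ is $\lesssim\sigma M^{3/2}\varphi\le\sqrt\sigma M$. A density of charge zero commutes with the cavity coupling, so by Eqs. (A.2) and (B.1) its action on $\Psi$ changes by $O(t_1)$ during the burst. Equations (A.1) and (C.3) and the Cauchy–Schwarz inequality then give $\langle F_0\rangle_{t_1}=\frac12\langle\tilde B(t)\rangle_0+O(\sqrt\sigma)+o(1)$.

Altogether,

$$
\mathcal A_\pm(B,t)=\tfrac12\langle\tilde B(t)\rangle_0\pm\frac i{t_*}\int_{t_1}^t\mathcal A_\pm\big([K,\tilde B(t-t')],t'\big)\,dt'+O(\sqrt\sigma+\eta)+o(1).\tag{E.3}
$$

Starting from $B=C_d$, we use this equation $2r$ times, which is allowed because $k>4r$. The remainder is $O(\tau^{2r})$. Up to $o(1)$, the term of order $l$ is

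$$
\frac12\left(\frac{\pm i}{t_*}\right)^{l}\int_{0<t_l'<\dots<t_1'<t}\big\langle[\tilde K(t_l'),\dots[\tilde K(t_1'),\tilde C_d(t)]\dots]\big\rangle_0\,d^lt'.
$$

The integrand is bounded and has period $2\pi/U$ in each integration variable. Replacing every $\tilde K$ by $\bar K$ changes the integral only in the period cells that meet the boundary of the simplex. Their volume is $O((1+t)^{l-1})=o(t_*^l)$.

Adding the two signs cancels the odd orders. We apply Eq. (E.2), take $N\to\infty$, and then let $\sigma,\eta\to0$. This proves Eq. (6) for $t\ge t_1$. For $t\le t_1$, both of its sides equal $\langle C_d\rangle_0+o(1)$.

*Odd distances.* Here we use a speed limit of the Mandelstam–Tamm type [21]. The dissipator annihilates the initial state, and the evolution contracts the trace norm. Hence, at all times,

$$
\|\dot\rho(t)\|_1\le\|\mathcal L\rho(0)\|_1=2\sqrt{\Omega^2\langle\Delta^2\rangle_0+{\rm Var}_0H_{\rm a}}=o(\kappa^3).\tag{E.4}
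$$

The last step uses $\Omega^2\langle\Delta^2\rangle_0\lesssim\Lambda^2\lesssim\kappa^4$ and the assumption on the variance.

For odd $d$, the operator $C_d$ has only the charges $\pm2$. For $t\ge t_{\min}$, the function $F=\mathcal I(\chi\varphi C_d\varphi)$ has size $\kappa^{-3}$, while $\mathcal G'F$ and $\partial_tF$ have size at most $\kappa^{-2}$. From $\mathcal GF=-\chi\varphi C_d\varphi+\mathcal G'F$ we obtain

$$
\langle\chi\varphi C_d\varphi\rangle_t=\langle\mathcal G'F-\partial_tF\rangle_t-{\rm Tr}\big[\dot\rho(t)\,{\rm Op}F\big]=o(1).
$$

Equation (E.2) with $\sigma\to0$ now proves Eq. (7).

### F. Damping of the revivals of a condensate

On a ring,

$$
K=-\sum_j(-1)^j\big(2n_j+b_j^\dagger b_{j+2}+b_{j+2}^\dagger b_j\big).
$$

The time average keeps the hops that conserve $H_{\rm int}$. These exchange two occupations $n$ and $n+1$, with amplitude $n+1$.

The uniform condensate $\psi_N$ is invariant under permutations of the sites. Therefore $\bar K\psi_N=W(\mathbf n)\psi_N$, with the diagonal operator

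$$
W(\mathbf n)=-\sum_j(-1)^j\big[2n_j+w(n_j,n_{j+2})\big].
$$

Here $w(n,n')=\max(n,n')$ if $|n-n'|=1$, and $w=0$ otherwise.

At a revival time $\tilde C_d(t)=C_d$. The Hermitian part of $C_d$ is $1-A$, where

$$
A=\frac1{2N}\sum_j(b_j-b_{j+d})^\dagger(b_j-b_{j+d}),\qquad A\psi_N=0.
$$

Equation (6) with $r=2$ thus takes the form (8), with $c_d=\lim_{N\to\infty}\langle\bar KA\bar K\rangle_0$.

Let $\mathbf e_j$ add one atom on site $j$. Using $b_jW(\mathbf n)\psi_N=\sqrt{N/L}\;W(\mathbf n+\mathbf e_j)\psi_{N-1}$, we find

$$
c_d=\tfrac12\,\mathbb E\Big[\big(W(\mathbf n+\mathbf e_0)-W(\mathbf n+\mathbf e_d)\big)^2\Big].\tag{F.1}
$$

The expectation is over independent Poisson occupations with mean $\bar n$.

The difference in Eq. (F.1) depends only on the sites $0,\pm2,d,d\pm2$. Consider the event that $n_0=1$ and the others among these sites are empty. Its probability is at least $\bar ne^{-6\bar n}$. On this event the difference has modulus $2$ for $|d|=2$, and modulus $4$ for even $|d|\ge4$. Hence $c_d\ge2\bar ne^{-6\bar n}$, which completes the proof of Eq. (8).

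## References

[1] B. Buča and T. Prosen, New J. Phys. **14**, 073007 (2012).

[2] V. V. Albert and L. Jiang, Phys. Rev. A **89**, 022118 (2014).

[3] B. Buča, J. Tindall, and D. Jaksch, Nat. Commun. **10**, 1730 (2019).

[4] C.-M. Halati, A. Sheikhan, G. Morigi, and C. Kollath, *Controlling the dynamics of atomic correlations via the coupling to a dissipative cavity*, arXiv:2403.20096.

[5] J. Klinder, H. Keßler, M. R. Bakhtiari, M. Thorwart, and A. Hemmerich, Phys. Rev. Lett. **115**, 230403 (2015).

[6] R. Landig *et al.*, Nature **532**, 476 (2016).

[7] M. Greiner, O. Mandel, T. W. Hänsch, and I. Bloch, Nature **419**, 51 (2002).

[8] L. Tolle, S. B. Jäger, A. Sheikhan, C. Kollath, and C.-M. Halati, *Fluctuation-induced bistability in the dissipative dynamics of generic cavity-matter quantum systems*, arXiv:2607.21296.

[9] C.-M. Halati, T. Jin, and R. Moessner, *Constructing large and structured decoherence-free subspaces in hybrid quantum systems*, arXiv:2610.12348.

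[10] F. Marijanović *et al.*, *Quench instabilities of a strongly interacting quantum gas in an optical cavity* (2026).

[11] C.-M. Halati, A. Sheikhan, G. Morigi, C. Kollath, and S. B. Jäger, *From light-cone to supersonic propagation of correlations by competing short- and long-range couplings*, arXiv:2503.13306.

[12] S. Schütz, S. B. Jäger, and G. Morigi, *Dissipation-assisted prethermalization in long-range interacting atomic ensembles*, arXiv:1512.05243.

[13] G. Orso, J. Zakrzewski, and P. Deuar, *Self-organized cavity bosons beyond the adiabatic elimination approximation*, arXiv:2312.10502.

[14] F. Carollo and I. Lesanovsky, Phys. Rev. Lett. **126**, 230601 (2021); arXiv:2403.17163.

[15] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[16] M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).

[17] R. Bonifacio, C. Pellegrini, and L. M. Narducci, Opt. Commun. **50**, 373 (1984).

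[18] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[19] C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[20] J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

[21] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
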